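\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\gF}{\mathfrak F}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[A short proof of the CLT for Markov processes]{A short proof of the central limit theorem for Markov processes contracting in the Wasserstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X_t,\,t\ge0\}$ be a Markov process on a Polish metric space, not necessarily stationary, whose transition semigroup contracts the Wasserstein metric exponentially fast. Komorowski and Walczuk established the law of large numbers, the existence of the asymptotic variance and the central limit theorem for $\int_0^T\psi(X_s)ds$, with $\psi$ Lipschitz and possibly unbounded. We derive all three statements from one elementary decorrelation lemma, by differentiating the characteristic function of the integral with respect to time. The proof uses no martingale, corrector, coupling or ergodic theorem, and it needs only two of the four original hypotheses.
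\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_t,\,t\ge0\}$ be a Markov process with values in a Polish metric space $(E,\rho)$ and with an invariant probability measure $\mu_*$. Given an observable $\psi:E\to\bbR$ whose mean under $\mu_*$ is $v_*$, put
\begin{equation}\label{S}
S_T:=\int_0^T[\psi(X_s)-v_*]\,ds .
\end{equation}
The law of large numbers says that $S_T/T$ tends to $0$, and the central limit theorem says that $S_T/\sqrt T$ is asymptotically normal.

For stationary processes the usual route to the latter is to approximate $S_T$ by a martingale, with the help of an exact or approximate solution of the Poisson equation (a corrector), see \cite{GL,B,KV,MW}. Other initial laws cause an additional difficulty when the law of $X_t$ approaches $\mu_*$ only weakly, as often happens in infinite dimensions. Komorowski and Walczuk \cite[Theorem 2.1]{KW} overcame it for semigroups that contract the Wasserstein metric. They obtain the law of large numbers by a compactness argument. For the central limit theorem they construct a corrector, prove a limit theorem for martingales with non-stationary increments, and verify its three conditions, one of them by means of Birkhoff's theorem.

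Later work on this problem also rests on martingale limit theory. In continuous time, Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko \cite{CHW2} adapt the scheme of \cite{KW} to bounded observables and the bounded-Lipschitz metric. In discrete time, Gulgowski, Hille, Szarek and Ziemla\'nska \cite{GHSZ} deduce an analogue of the theorem from the stationary result of \cite{GL}. The papers \cite{CHW1} and \cite{J}, also in discrete time, start from the criterion of \cite{MW}, and combine it with a coupling and with a quenched limit theorem, respectively. See \cite{K} for a general account of weakly ergodic processes and \cite{Sa} for the law of large numbers. A proof without martingales, by the method of moments, is given in \cite{O} for bounded observables of exponentially ergodic processes.

In this note we give a direct proof of the whole theorem of \cite{KW}, see Theorem \ref{main} below. It uses only the contraction hypothesis H1) and the moment hypothesis H3). No limit theorem for dependent random variables is quoted, time is not discretized, and the stationary process never appears. In Section \ref{sec6} we observe that the same proof works in the setting of \cite{CHW2}.

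The argument runs as follows. Take $v_*=0$ and let $\varphi_\theta(t):=\bbE e^{i\theta S_t}$. For small $\theta$ the phase $e^{i\theta S_t}$ varies slowly, while $X_t$ forgets its past at a fixed rate. Hence the two become uncorrelated (Lemma \ref{dec}). Since $\varphi_\theta'(t)=i\theta\,\bbE[\psi(X_t)e^{i\theta S_t}]$, this gives $\varphi_\theta'=o(\theta)$, which yields the law of large numbers. If we write $e^{i\theta S_t}$ in this formula as the integral of its derivative, the same lemma gives $\varphi_\theta'\approx-\frac12\sigma^2\theta^2\varphi_\theta$, which yields the central limit theorem.

These devices have classical sources. Proving asymptotic normality through an approximate differential equation for the characteristic function, and decoupling a summand by deleting its neighbours from the exponent, is the method of Stein \cite{St} and Tikhomirov \cite{T}, see also Bolthausen \cite{Bo}. There the derivative is taken in $\theta$. Differentiating in $t$ leaves only the past in the exponent, so that the Markov property applies at once. In this respect the proof is a continuous time relative of Lindeberg's method as used by Dedecker and Rio \cite{DR}, and of the perturbed test function method \cite{PSV}. The integrating factor of Section \ref{sec5} appears, in discrete form and for a martingale, in \cite[Appendix A]{KW}. The contribution of this note is to arrange these ideas into a short and complete proof of Theorem \ref{main}.

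\section{Preliminaries and the statement of the theorem}

\subsection{Notation}
The metric space $(E,\rho)$ is complete and separable. We write $\Lip(E)$ for the real Lipschitz functions on $E$, $\Lip_b(E)$ for the bounded ones, $\|f\|_L$ for the Lipschitz constant and $\langle\mu,f\rangle:=\int f\,d\mu$. Fix $x_0\in E$ and let $\rho_{x_0}(x):=\rho(x,x_0)$. The set $\cP_1$ of Borel probability measures $\mu$ with $\langle\mu,\rho_{x_0}\rangle<\infty$ carries the Wasserstein metric
$$
d_1(\mu,\nu):=\sup_{\|f\|_L\le1}|\langle\mu,f\rangle-\langle\nu,f\rangle| .
$$

The Markov process $\{X_t,\,t\ge0\}$ has transition semigroup $\{P^t,\,t\ge0\}$, natural filtration $\{\gF_t,\,t\ge0\}$ and initial law $\mu_0$. Thus $X_t$ has law $\mu_0P^t$, and $\bbE[f(X_t)|\gF_s]=P^{t-s}f(X_s)$ whenever $s\le t$ and $f(X_t)$ is integrable. As is implicit in \eqref{S}, the map $(t,\omega)\mapsto X_t(\omega)$ is measurable.

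Besides Banach's fixed point theorem and L\'evy's continuity theorem, we use three textbook facts.
\begin{itemize}
\item[F1)] The space $(\cP_1,d_1)$ is complete \cite[Remark 6.5 and Theorem 6.18]{V}.
\item[F2)] Weak convergence of Borel probability measures on $E$ can be tested on $\Lip_b(E)$ \cite[Theorem 11.3.3]{D}. For each such measure $\mu$ the space $\Lip_b(E)$ is dense in $L^1(\mu)$. (Indeed, $\mu$ is regular, and $(1-n\rho(\cdot,F))^+\downarrow1_F$ for closed $F$.)
\item[F3)] If uniformly integrable random variables $Y_n$ converge in law to $Y$, then $Y$ is integrable and $\bbE Y_n\to\bbE Y$ \cite[Theorem 3.5]{Bi}.
\end{itemize}

\subsection{Statement of the theorem}
We keep the labels that the hypotheses have in \cite{KW}.
\begin{itemize}
\item[H1)] Each $P^t$ maps $\cP_1$ into itself, and for some $\hat c,\gamma>0$
$$
d_1(\mu P^t,\nu P^t)\le\hat c\,e^{-\gamma t}d_1(\mu,\nu),\quad\forall\,t\ge0,\ \mu,\nu\in\cP_1 .
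$$
\item[H3)] For some $\delta>0$ we have $\sup_{t\ge0}\bbE\rho_{x_0}^{2+\delta}(X_t)<\infty$.
\end{itemize}

\begin{thm}\label{main}
Assume that H1) holds, $\mu_0\in\cP_1$ and $\psi\in\Lip(E)$.
\begin{enumerate}
\item[1)] (Law of large numbers.) The semigroup has exactly one invariant probability measure $\mu_*$, and $\mu_*\in\cP_1$. If $S_T$ is defined by \eqref{S} with $v_*:=\langle\mu_*,\psi\rangle$, then
\begin{equation}\label{lln}
\lim_{T\to\infty}S_T/T=0\quad\mbox{in probability.}
\end{equation}
\item[2)] (Asymptotic variance.) If H3) also holds, then, with $\tilde\psi:=\psi-v_*$,
\begin{equation}\label{var}
\lim_{T\to\infty}\frac{\bbE S_T^2}{T}=\sigma^2:=2\int_0^\infty\langle\mu_*,\tilde\psi P^u\tilde\psi\rangle\,du\in[0,\infty).
\end{equation}
\item[3)] (Central limit theorem.) If H3) also holds, then
\begin{equation}\label{clt}
S_T/\sqrt T\to N(0,\sigma^2)\quad\mbox{in law, as }T\to\infty .
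\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf Remark 1.} Two more hypotheses are made in \cite{KW}: the Feller property together with stochastic continuity, H0), and a locally uniform moment bound on the transition probabilities, H2). We need neither. Hypothesis H3) serves only to make the family $\{\rho_{x_0}^2(X_t),\,t\ge0\}$ uniformly integrable.

\smallskip
\noindent{\bf Remark 2.} In \cite{KW} part 3) is written as convergence of $\bbP(S_T/\sqrt T<\xi)$ to the normal distribution function for all $\xi\in\bbR$. This is what \eqref{clt} says, except at the single point $\xi=0$ when $\sigma=0$. That point has to be excluded. Indeed, take $E=\bbR$, $\psi(x)=x$ and $X_t=e^{-t}X_0$, where $X_0=\pm1$ with equal probabilities. All four hypotheses hold and $\sigma=0$, but $\bbP(S_T<0)=1/2$ for every $T>0$.

\smallskip
We construct $\mu_*$ in Section \ref{sec3}, prove \eqref{lln} and \eqref{var} in Section \ref{sec4}, and prove \eqref{clt} in Section \ref{sec5}.

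\section{Consequences of hypothesis H1)}\label{sec3}

As in \cite{KW}, the invariant measure comes from Banach's theorem. Choose $t_0$ with $\hat ce^{-\gamma t_0}<1$. By H1) and F1), the map $\mu\mapsto\mu P^{t_0}$ has a unique fixed point $\mu_*$ in $\cP_1$. For each $t$ the measure $\mu_*P^t\in\cP_1$ is also a fixed point, so $\mu_*P^t=\mu_*$.

Let $V(x):=d_1(\delta_x,\mu_*)$. Since $d_1(\delta_x,\delta_y)=\rho(x,y)$, we have $\|V\|_L\le1$.

\begin{lemma}\label{basic}
If $f\in\Lip(E)$ and $t\ge0$, then $P^tf\in\Lip(E)$ and
\begin{align}
|P^tf(x)-\langle\mu_*,f\rangle|&\le\hat c\,e^{-\gamma t}\|f\|_LV(x),\quad\forall\,x\in E,\label{point}\\
|\bbE f(X_t)-\langle\mu_*,f\rangle|&\le\hat c\,e^{-\gamma t}\|f\|_Ld_1(\mu_0,\mu_*).\label{mean}
\end{align}
In particular, the law of $X_t$ converges weakly to $\mu_*$ and
\begin{equation}\label{first}
\sup_{t\ge0}\bbE\big[V(X_t)+|\psi(X_t)|\big]<\infty .
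\end{equation}
\end{lemma}

\begin{proof}
The first three claims are H1) for the pairs $(\delta_x,\delta_y)$, $(\delta_x,\mu_*)$ and $(\mu_0,\mu_*)$. Weak convergence follows from \eqref{mean} and F2). For \eqref{first}, take $f=V+|\psi|$ in \eqref{mean}.
\end{proof}

Let $\nu$ be any invariant probability measure, not necessarily in $\cP_1$. For $f\in\Lip_b(E)$, estimate \eqref{point} and bounded convergence give $\langle\nu,f\rangle=\langle\nu,P^tf\rangle\to\langle\mu_*,f\rangle$. Hence $\nu=\mu_*$.

\section{Proofs of parts 1) and 2)}\label{sec4}

From now on we replace $\psi$ by $\psi-v_*$, so that $\langle\mu_*,\psi\rangle=0$. The letter $C$ stands for finite constants that depend neither on $\theta$ nor on any time variable.

\subsection{A decorrelation lemma}
For $\theta\in\bbR$ and $t\ge0$ let
$$
\varphi_\theta(t):=\bbE e^{i\theta S_t},\qquad A_{\theta,t}(h):=\bbE\big[h(X_t)e^{i\theta S_t}\big].
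$$
By \eqref{first}, almost every path $t\mapsto S_t$ is locally absolutely continuous, and $S_t$ is $\gF_t$-measurable up to a null set.\footnote{This is immediate for a progressively measurable process. In general, for bounded $Y$, Fubini's theorem gives $\bbE[YS_t]=\int_0^t\bbE[\bbE(Y|\gF_t)\psi(X_s)]ds=\bbE[\bbE(Y|\gF_t)S_t]=\bbE[Y\,\bbE(S_t|\gF_t)]$.} The chain rule gives
\begin{equation}\label{chain}
e^{i\theta S_t}=1+i\theta\int_0^t\psi(X_s)e^{i\theta S_s}ds .
\end{equation}
Consequently, using \eqref{first} again,
\begin{equation}\label{phi}
\varphi_\theta(T)=1+i\theta\int_0^TA_{\theta,t}(\psi)\,dt
\end{equation}
and
\begin{equation}\label{slow}
\bbE\big|e^{i\theta S_t}-e^{i\theta S_{t-r}}\big|\le C|\theta|r,\quad\forall\,0\le r\le t .
\end{equation}

Below, $(\theta,t)\to(0,\infty)$ denotes the joint limit. No relation between $\theta$ and $t$ is imposed, and $\theta=0$ is allowed.

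\begin{lemma}\label{dec}
Suppose that either
\begin{itemize}
\item[a)] $h\in\Lip(E)$, or
\item[b)] $h:E\to\bbR$ is continuous and $\{h(X_t),\,t\ge0\}$ is uniformly integrable.
\end{itemize}
Then $h\in L^1(\mu_*)$ and, for every fixed $u\ge0$,
$$
\lim_{(\theta,t)\to(0,\infty)}\big[A_{\theta,t-u}(h)-\langle\mu_*,h\rangle\varphi_\theta(t)\big]=0 .
$$
\end{lemma}

\begin{proof}
We have $h\in L^1(\mu_*)$ and
\begin{equation}\label{approx}
\lim_{t\to\infty}\bbE|h(X_t)-f(X_t)|=\langle\mu_*,|h-f|\rangle,\quad\forall\,f\in\Lip_b(E).
\end{equation}
In case a) this follows from \eqref{mean}, because $|h-f|$ is Lipschitz. In case b) it follows from weak convergence and F3).

By \eqref{slow}, $|\varphi_\theta(t)-\varphi_\theta(t-u)|\le C|\theta|u$, so we may take $u=0$. The expression in brackets is then $A_{\theta,t}(h-\langle\mu_*,h\rangle)$. We may therefore assume that $\langle\mu_*,h\rangle=0$, and must show that $A_{\theta,t}(h)\to0$.

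Let $f\in\Lip_b(E)$ satisfy $\langle\mu_*,f\rangle=0$. The Markov property at time $t-r$ gives
$$
A_{\theta,t}(f)=\bbE\big[P^rf(X_{t-r})e^{i\theta S_{t-r}}\big]+\bbE\big[f(X_t)\big(e^{i\theta S_t}-e^{i\theta S_{t-r}}\big)\big].
$$
We bound the first term by \eqref{point} and \eqref{first}, and the second by \eqref{slow}. With $C$ depending on $f$,
\begin{equation}\label{key}
|A_{\theta,t}(f)|\le C\big(e^{-\gamma r}+|\theta|r\big),\quad\forall\,0\le r\le t .
\end{equation}
Letting $(\theta,t)\to(0,\infty)$ and then $r\to\infty$, we get $A_{\theta,t}(f)\to0$. Since $|A_{\theta,t}(h-f)|\le\bbE|h(X_t)-f(X_t)|$, it follows from \eqref{approx} that
$$
\limsup_{(\theta,t)\to(0,\infty)}|A_{\theta,t}(h)|\le\langle\mu_*,|h-f|\rangle .
$$
The right hand side can be made arbitrarily small: approximate $h$ in $L^1(\mu_*)$ as in F2), and subtract from each approximation its mean.
\end{proof}

\subsection{Proof of part 1)}
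Fix $\xi\in\bbR$. Taking $\theta=\xi/T$ and substituting $t=\tau T$ in \eqref{phi}, we obtain
$$
\bbE e^{i\xi S_T/T}=1+i\xi\int_0^1A_{\xi/T,\,\tau T}(\psi)\,d\tau .
$$
The integrand is bounded, by \eqref{first}. For each $\tau>0$ it tends to $0$ as $T\to\infty$, by case a) of Lemma \ref{dec}. Thus $S_T/T$ tends to $0$ in law, and hence in probability. \qed

\subsection{Proof of part 2)}
Assume H3) from now on. Since $V\le V(x_0)+\rho_{x_0}$, the family $\{V^2(X_t),\,t\ge0\}$ is uniformly integrable. The definition of $V$ gives $|\psi|\le\|\psi\|_LV$. Hence $\bbE|\psi(X_t)\psi(X_s)|\le C$, which justifies the uses of Fubini's theorem below. Put
$$
B_\theta(t):=\int_0^t\bbE\big[\psi(X_t)\psi(X_s)e^{i\theta S_s}\big]ds,\qquad b:=\int_0^\infty\langle\mu_*,\psi P^u\psi\rangle\,du .
$$

\begin{lemma}\label{second}
The integral defining $b$ converges absolutely. The function
$$
D_\theta(t):=B_\theta(t)-b\,\varphi_\theta(t)
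$$
is bounded on $\bbR\times[0,\infty)$ and tends to $0$ as $(\theta,t)\to(0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, the function $h_u:=\psi P^u\psi$ is continuous and $|h_u|\le Ce^{-\gamma u}V^2$. So $h_u$ falls under case b) of Lemma \ref{dec}, and
\begin{equation}\label{dom}
\bbE|h_u(X_t)|\le Ce^{-\gamma u},\quad\forall\,t,u\ge0 .
\end{equation}
That lemma, with $\theta=0$, gives
$$
\langle\mu_*,h_u\rangle=\lim_{t\to\infty}\bbE h_u(X_t)=\lim_{t\to\infty}\bbE[\psi(X_t)\psi(X_{t+u})].
$$
Thus $\langle\mu_*,h_u\rangle$ is measurable in $u$ and at most $Ce^{-\gamma u}$ in modulus. This proves the first claim.

By the Markov property at time $s=t-u$ we have $B_\theta(t)=\int_0^tA_{\theta,t-u}(h_u)\,du$. Therefore
$$
D_\theta(t)=\int_0^\infty\big[1_{\{u\le t\}}A_{\theta,t-u}(h_u)-\langle\mu_*,h_u\rangle\varphi_\theta(t)\big]du .
$$
The integrand is at most $Ce^{-\gamma u}$ in modulus, and for each $u$ it tends to $0$ by Lemma \ref{dec}. Dominated convergence ends the proof.
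\end{proof}

Taking $\theta=0$, we see that $B_0(t)$ is bounded and tends to $b$. Hence
$$
\frac{\bbE S_T^2}{T}=\frac2T\int_0^TB_0(t)\,dt\longrightarrow2b,\quad\mbox{as }T\to\infty .
$$
In particular $b\ge0$, and \eqref{var} holds with $\sigma^2=2b$. \qed

\section{Proof of part 3)}\label{sec5}

Multiply \eqref{chain} by $\psi(X_t)$ and take expectations. This gives
$$
A_{\theta,t}(\psi)=\bbE\psi(X_t)+i\theta B_\theta(t).
$$
By \eqref{phi}, the function $\varphi_\theta$ is locally absolutely continuous, $\varphi_\theta(0)=1$, and for almost every $t$
$$
\varphi_\theta'(t)+b\theta^2\varphi_\theta(t)=i\theta\,\bbE\psi(X_t)-\theta^2D_\theta(t).
$$
Multiply this equation by $e^{-b\theta^2(T-t)}$, which is at most $1$ on $[0,T]$, and integrate over that interval. We get
$$
\big|\varphi_\theta(T)-e^{-b\theta^2T}\big|\le|\theta|\int_0^\infty|\bbE\psi(X_t)|\,dt+\theta^2\int_0^T|D_\theta(t)|\,dt .
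$$
The first integral is finite, by \eqref{mean}. For $\theta=\xi/\sqrt T$, with $\xi\in\bbR$ fixed, the estimate becomes
$$
\Big|\bbE e^{i\xi S_T/\sqrt T}-e^{-\sigma^2\xi^2/2}\Big|\le\frac{C|\xi|}{\sqrt T}+\xi^2\int_0^1\big|D_{\xi/\sqrt T}(\tau T)\big|\,d\tau .
$$
By Lemma \ref{second} and bounded convergence, the right hand side tends to $0$ as $T\to\infty$. L\'evy's continuity theorem yields \eqref{clt}, and Theorem \ref{main} is proved. \qed

\section{An application of the method}\label{sec6}

The contraction property entered the proofs of \eqref{lln}--\eqref{clt} only through Lemma \ref{basic}. For bounded observables it can be replaced by a weaker kind of mixing. In this section H1) and H3) are not assumed.

\begin{thm}\label{bl}
Suppose that each $P^t$ preserves the class of bounded continuous functions. Suppose also that there are a Borel probability measure $\mu_*$, a number $\gamma>0$ and a Borel function $W\ge0$ such that $\sup_{t\ge0}\bbE W(X_t)<\infty$ and
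\begin{equation}\label{blmix}
|P^tf(x)-\langle\mu_*,f\rangle|\le e^{-\gamma t}\big(\|f\|_\infty+\|f\|_L\big)W(x)
\end{equation}
for all $f\in\Lip_b(E)$, $x\in E$ and $t\ge0$. Then \eqref{lln}--\eqref{clt} hold for every $\psi\in\Lip_b(E)$.
\end{thm}

\begin{proof}
Take $\langle\mu_*,\psi\rangle=0$. Integrating \eqref{blmix} against $\mu_0$ shows that the law of $X_t$ converges weakly to $\mu_*$ and that $|\bbE\psi(X_t)|\le Ce^{-\gamma t}$. Formulas \eqref{chain}--\eqref{slow} hold because $\psi$ is bounded, and \eqref{key} follows with $W$ in place of $V$. So case b) of Lemma \ref{dec} remains valid. It applies to $\psi$ and to $h_u=\psi P^u\psi$, as both are bounded and continuous. Finally, $|h_u|\le Ce^{-\gamma u}W$ gives \eqref{dom}. The rest of Sections \ref{sec4} and \ref{sec5} is unchanged.
\end{proof}

Hypotheses (A1)--(A3) of \cite{CHW2} imply those of Theorem \ref{bl} for every starting point, see Lemma 2.1 there. They bound the fourth moment of $W(X_t)$, of which the above proof needs only the first.

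\end{document}
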